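\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{\bf A short proof of the parameterized discrete uniformization theorem for piecewise hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Xu-Zheng's discrete uniformization theorem for the combinatorial $\alpha$-curvature of piecewise hyperbolic metrics. The case $\alpha=0$, due to Gu-Guo-Luo-Sun-Wu, is proved at the same time instead of being assumed. We bound the cone angles and the area throughout a discrete conformal class and then apply Brouwer's fixed point theorem on a cube. The existence proof needs no curvature flow, no derivative of the curvature, no rigidity theorem and no finiteness theorem for Delaunay triangulations. It also yields a necessary and sufficient condition for existence whenever the product of $\alpha$ and the prescribed curvature is nonpositive.
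\end{abstract}

\textbf{Keywords}: Discrete uniformization; Piecewise hyperbolic metric; Combinatorial $\alpha$-curvature; Epstein-Penner convex hull; Fixed point

\section{Introduction}

Let $S$ be a connected closed surface and $V=\{v_1,\dots,v_N\}\subset S$ a nonempty finite set. A piecewise hyperbolic metric (PH metric) $d$ on the marked surface $(S,V)$ is obtained by gluing finitely many hyperbolic triangles along their edges, with vertex set $V$. Loops and multiple edges are allowed. Every triangulation of $(S,V)$ has $2(N-\chi(S))$ triangles, so $N>\chi(S)$. If $\Theta_i>0$ denotes the cone angle at $v_i$, the combinatorial curvature $K_i=2\pi-\Theta_i$ satisfies the Gauss-Bonnet formula
\begin{equation}\label{GB}
\sum_{i=1}^N K_i=2\pi\chi(S)+\Area(d).
\end{equation}

Vertex scaling goes back to Luo \cite{Luo} for Euclidean triangles. Its hyperbolic form, due to Bobenko-Pinkall-Springborn \cite{BPS}, multiplies $\sinh(l_{ij}/2)$ by $e^{u_i+u_j}$, where $l_{ij}$ is the length of an edge from $v_i$ to $v_j$ and $u\in\R^N$. Following Gu-Guo-Luo-Sun-Wu \cite{GGLSW}, the discrete conformal class $\mathcal{D}(d_0)$ consists of the PH metrics reached from $d_0$ by finitely many vertex scalings, each performed on a triangulation that is Delaunay both before and after the scaling. Metrics are taken up to isometries isotopic to the identity of $(S,V)$. The sum $u$ of the successive scaling factors parameterizes $\mathcal{D}(d_0)$ by $\R^N$, as recalled in Subsection \ref{sub:theory}. We write $d(u)$ for the metric with parameter $u$, and $\F(u)\in\R^N$ for its combinatorial curvature.

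The following weighted curvature originates in Ge-Xu's work on circle packings \cite{GX}. It was studied for Euclidean vertex scaling in \cite{Xu,XZ2}.

\begin{definition}[\cite{XZ}]
For $\alpha\in\R$, the combinatorial $\alpha$-curvature of $d(u)$ at $v_i$ is
$\F_{\alpha,i}(u)=e^{-\alpha u_i}\F_i(u)$.
\end{definition}

The subject of this paper is the main theorem of Xu-Zheng \cite{XZ}, whose third case is the existence theorem of \cite{GGLSW}.

\begin{theorem}[\cite{XZ,GGLSW}]\label{main}
Suppose $d_0$ is a PH metric on $(S,V)$, $\alpha\in\R$ and $\Fb\in\R^N$. In each of the following cases, $\Fb$ is the combinatorial $\alpha$-curvature of some metric in $\mathcal{D}(d_0)$:
\begin{description}
\item[(1)] $\alpha>0$, $\chi(S)<0$ and $\Fb_i\le0$ for all $i$;
\item[(2)] $\alpha<0$ and $\Fb_i>0$ for all $i$;
\item[(3)] $\alpha=0$, $\Fb_i<2\pi$ for all $i$, and $\sum_i\Fb_i>2\pi\chi(S)$.
\end{description}
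\end{theorem}

Case (3) was proved in \cite{GGLSW} by a continuity method. That proof combines the rigidity of the curvature with an analysis of degenerating sequences, based on Akiyoshi's finiteness theorem for Delaunay triangulations \cite{Aki}. Prosanov \cite{Pro} gave a variational proof using Fuchsian polyhedra; see also Springborn \cite{Spr} for the Euclidean case and Bobenko-Lutz \cite{BL} for decorated metrics. Xu-Zheng start from case (3). They reach (1) and (2) by running a combinatorial $\alpha$-Yamabe flow several times, controlling it by a maximum principle and a decomposition of the Jacobian of $\F$.

In all three cases the function $s\mapsto\Fb_ie^{\alpha s}$ is nonincreasing. We treat them together by showing that, for such right-hand sides, the Gauss-Bonnet formula is the only obstruction.

\begin{theorem}\label{general}
Suppose $d_0$ is a PH metric on $(S,V)$ and $f_1,\dots,f_N:\R\to\R$ are continuous and nonincreasing. The system
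\begin{equation}\label{system}
\F_i(u)=f_i(u_i),\qquad i=1,\dots,N,
\end{equation}
has a solution if and only if there exists $a\in\R^N$ with
\begin{equation}\label{condition}
f_i(a_i)<2\pi\ \text{ for all } i,\qquad \sum_{i=1}^N f_i(a_i)>2\pi\chi(S).
\end{equation}
\end{theorem}

Besides Theorem \ref{main}, this gives the sharp form of case (2), in which $\Fb$ is allowed to vanish at some vertices.

\begin{corollary}\label{sharp}
Suppose $\alpha<0$ and $\Fb_i\ge0$ for all $i$. Then $\Fb$ is the combinatorial $\alpha$-curvature of a metric in $\mathcal{D}(d_0)$ if and only if $\#\{i:\Fb_i>0\}>\chi(S)$.
\end{corollary}

The proof of Theorem \ref{general} rests on one observation (Lemma \ref{key}): in the cusped surface associated with $d(u)$, \emph{every} Delaunay triangle has a horocyclic arc of length at least a constant times $e^{-2\min_j u_j}$. Elementary trigonometry turns this into bounds on the cone angles and the area that hold for all $u$. The triangulation therefore never has to be fixed or followed along a path.

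Apart from Brouwer's theorem and classical hyperbolic geometry, we quote only the Epstein-Penner construction and the parameterization of $\mathcal{D}(d_0)$ from \cite{GGLSW}. The latter is already needed to define $\F_\alpha$, and it says nothing about which curvatures occur.

\begin{remark}
Several ingredients have precedents. Bounding a cone angle by the length of a horocycle, as in our first estimate, is an idea of Prosanov \cite[Section 5.2]{Pro}. The other two estimates are quantitative counterparts of the degenerations analyzed in \cite{GLSW,GGLSW,Pro}. A fixed compact part of the cusped surface also appears in the proof of Akiyoshi's theorem in \cite[Appendix]{GLSW}. The projected fixed point map is the standard device for variational inequalities of Hartman-Stampacchia type \cite{HS}. For spherical vertex scaling, Liu-Xu \cite{LX} recently used degree theory, together with the finiteness of Delaunay triangulations. What we have not found in earlier work is Lemma \ref{key} and the resulting direct proof.
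\end{remark}

Xu-Zheng also study the combinatorial $\alpha$-Yamabe and $\alpha$-Calabi flows with surgery. In the parameter $u$ they are, respectively,
\begin{equation}\label{flows}
\frac{du}{dt}=\Fb-\F_\alpha(u),\qquad
\frac{du}{dt}=\Delta_\alpha\bigl(\F_\alpha(u)-\Fb\bigr),
\end{equation}
where $(\Delta_\alpha g)_i=-e^{-\alpha u_i}\sum_j\frac{\partial\F_i}{\partial u_j}g_j$. Once existence is known, their convergence follows from a standard convexity argument, which we include for completeness.

\begin{theorem}[\cite{XZ}]\label{flowthm}
In each case of Theorem \ref{main}, there is exactly one $u^*\in\R^N$ with $\F_\alpha(u^*)=\Fb$. From any initial value, the solutions of both flows \eqref{flows} exist for all $t\ge0$ and converge to $u^*$ exponentially fast.
\end{theorem}

Section \ref{sec:triangle} contains three inequalities for a single triangle. Section \ref{sec:surface} derives the uniform estimates on $\mathcal{D}(d_0)$ and proves the results stated above.

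\section{Angles and area of a hyperbolic triangle}\label{sec:triangle}

Let $\triangle$ be a hyperbolic triangle with edge lengths $l_1,l_2,l_3$ and opposite angles $\theta_1,\theta_2,\theta_3$. For $\{r,s,t\}=\{1,2,3\}$, set
\begin{equation}\label{defh}
\lambda_r=\sinh\frac{l_r}{2},\qquad
h_r=\frac{\lambda_r}{\lambda_s\lambda_t},\qquad
h=\max\{h_1,h_2,h_3\}.
\end{equation}

\begin{lemma}\label{trig}
For $r=1,2,3$,
\[
\theta_r\le\frac{\pi}{2}h_r,\qquad
\theta_r\le\pi\sqrt{\frac{h_r}{h}},\qquad
\Area(\triangle)\le\frac{\pi}{h}.
\]
\end{lemma}

\begin{proof}
We use $x\le\frac{\pi}{2}\sin x$ for $x\in[0,\frac{\pi}{2}]$ in each of the three steps.

By the cosine law and $\sinh l_s\ge2\lambda_s^2$,
\[
1+2\lambda_r^2=\cosh(l_s-l_t)+2\sinh l_s\sinh l_t\sin^2\frac{\theta_r}{2}
\ge1+8\lambda_s^2\lambda_t^2\sin^2\frac{\theta_r}{2}.
\]
Hence $\sin(\theta_r/2)\le h_r/2$, which gives the first inequality.

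Label the edges so that $l_1$ is the longest. Since $h_r=\lambda_r^2/(\lambda_1\lambda_2\lambda_3)$, we have $h=h_1$ and $\sqrt{h_r/h}=\lambda_r/\lambda_1$. The second inequality is trivial for $r=1$. For $r\ne1$, the angle $\theta_r\le\theta_1$ is acute, and the sine law gives
$\sin\theta_r\le\sinh l_r/\sinh l_1\le\lambda_r/\lambda_1$.

The third inequality follows from $\Area(\triangle)<\pi$ and the classical area formula\footnote{With $\sigma=\frac12(\theta_1+\theta_2+\theta_3)=\frac12(\pi-\Area(\triangle))$, this is immediate from the half-side formulas $\sinh^2\frac{l_r}{2}=\frac{\cos\sigma\cos(\sigma-\theta_r)}{\sin\theta_s\sin\theta_t}$ and $\cosh^2\frac{l_r}{2}=\frac{\cos(\sigma-\theta_s)\cos(\sigma-\theta_t)}{\sin\theta_s\sin\theta_t}$.}
\[
\sin\frac{\Area(\triangle)}{2}=\frac{\lambda_2\lambda_3\sin\theta_1}{\cosh(l_1/2)}
\le\frac{\lambda_2\lambda_3}{\lambda_1}=\frac1h.\qedhere
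\]
\end{proof}

\section{Combinatorial $\alpha$-curvature on a discrete conformal class}\label{sec:surface}

\subsection{The discrete conformal theory of Gu-Guo-Luo-Sun-Wu}\label{sub:theory}

We first recall some standard facts from \cite{EP,Pen}; see also \cite[Sections 3 and 4]{Spr}. Realize $\mathbb{H}^2$ as the upper sheet of $\langle x,x\rangle=1$, where $\langle x,y\rangle=x_0y_0-x_1y_1-x_2y_2$. A null vector $p$ with $p_0>0$ represents the horocycle $\{x\in\mathbb{H}^2:\langle x,p\rangle=1\}$, and $\log\langle x,p\rangle$ is the signed distance from $x$ to this horocycle. The $\lambda$-length of a geodesic joining the centers of two horocycles $p,q$ is defined by $\langle p,q\rangle=2\lambda^2$. If an ideal triangle with a horocycle at each vertex has $\lambda$-lengths $\lambda_1,\lambda_2,\lambda_3$, then the horocyclic arc in the corner opposite to $\lambda_r$ has length $\lambda_r/(\lambda_s\lambda_t)$.

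A decorated metric is a complete hyperbolic metric of finite area on $S-V$ with a horocycle, not necessarily embedded, at each cusp. Let $\mathcal{P}$ be the set of null vectors representing the lifts of these horocycles. The faces of the convex hull of $\mathcal{P}$ project to a decomposition of $S-V$ into ideal polygons. An ideal triangulation refining this decomposition is called Delaunay. In particular, if $p_1,p_2,p_3\in\mathcal{P}$ are the vertices of a lifted Delaunay triangle and $\varphi$ is the linear function with $\varphi(p_1)=\varphi(p_2)=\varphi(p_3)=1$, then
\begin{equation}\label{support}
\varphi(q)\ge1\qquad\text{for all }q\in\mathcal{P}.
\end{equation}

\begin{theorem}[\cite{GGLSW}, Section 3]\label{dictionary}
There is a homeomorphism $\mathbf{A}$ from the Teichm\"uller space of PH metrics on $(S,V)$ onto the Teichm\"uller space of decorated metrics on $S-V$ with the following properties.
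\begin{description}
\item[(a)] A triangulation is Delaunay for $d$ if and only if it is Delaunay for $\mathbf{A}(d)$. In that case, an edge of length $l$ in $d$ has $\lambda$-length $\sinh(l/2)$ in $\mathbf{A}(d)$.
\item[(b)] Two PH metrics are discrete conformal if and only if their images have the same underlying hyperbolic metric.
\end{description}
\end{theorem}

Let $\Sigma$ be the cusped surface underlying $\mathbf{A}(d_0)$. Let $H_j$ be the length of the horocycle of $\mathbf{A}(d_0)$ at $v_j$, and let $\mathcal{P}_j$ be the set of vectors representing its lifts. For $u\in\R^N$, decorate $\Sigma$ by
\[
\mathcal{P}(u)=\bigcup_{j=1}^Ne^{2u_j}\mathcal{P}_j.
\]
This multiplies the $\lambda$-length of an edge from $v_i$ to $v_j$ by $e^{u_i+u_j}$, and the horocycle at $v_j$ now has length $H_je^{-2u_j}$. The metric $d(u)$ of the introduction is the preimage of this decorated metric under $\mathbf{A}$. By Theorem \ref{dictionary}, the metrics $d(u)$ make up $\mathcal{D}(d_0)$ and the map $\F:\R^N\to\R^N$ is continuous. Moreover, for a Delaunay triangle of $d(u)$, the numbers $h_1,h_2,h_3$ in \eqref{defh} are the lengths of its three horocyclic arcs in $\Sigma$.

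Choosing another origin for $u$ amounts to replacing $d_0$ by another metric in its class, so the results below hold for any normalization of the parameter.

\subsection{Uniform estimates for the cone angles and the area}

Write $\mu(u)=\min_ju_j$.

\begin{lemma}\label{key}
There is a constant $c>0$, depending only on $d_0$, such that for every $u\in\R^N$, every Delaunay triangle of $d(u)$ satisfies $h\ge c\,e^{-2\mu(u)}$.
\end{lemma}

\begin{proof}
The inscribed disk of an ideal triangle has radius $\frac12\log3$, and the interior of each triangle of an ideal triangulation is embedded in $\Sigma$. Since the injectivity radius tends to zero in the cusps, the incenters of all such triangles lie in one compact subset of $\Sigma$. Hence there is a constant $D$ such that each incenter is within distance $D$ of each of the $N$ horocycles of $\mathbf{A}(d_0)$.

Lift a Delaunay triangle of $d(u)$, viewed as an ideal triangle in $\Sigma$, to $\mathbb{H}^2$. All ideal triangles are congruent, so we may choose coordinates in which its incenter is $o=(1,0,0)$ and its vertices $p_r\in\mathcal{P}(u)$ are positive multiples of
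\[
\xi_r=\Bigl(1,\cos\frac{2\pi r}{3},\sin\frac{2\pi r}{3}\Bigr),\qquad r=1,2,3.
\]
For $r\neq s$ we have $\langle\xi_r,\xi_s\rangle=\frac32$ and $\langle p_r,p_s\rangle=2\lambda_t^2=2/(h_rh_s)$. Therefore $\xi_r=\frac{\sqrt3}{2}h_rp_r$, and the linear function in \eqref{support} satisfies $0<\varphi(\xi_r)\le h$.

Take $j$ with $u_j=\mu(u)$. By the choice of $D$, there is $q\in\mathcal{P}_j$ with $q_0=\langle o,q\rangle\le e^D$. As $q$ is null, for some angle $\phi$ we have
\[
q=q_0(1,\cos\phi,\sin\phi)
=\sum_{r=1}^3\frac{q_0}{3}\Bigl(1+2\cos\Bigl(\phi-\frac{2\pi r}{3}\Bigr)\Bigr)\xi_r.
\]
Each coefficient is at most $e^D$, so $\varphi(q)\le3e^Dh$. Applying \eqref{support} to $e^{2u_j}q\in\mathcal{P}(u)$ gives $1\le3e^{D}e^{2\mu(u)}h$. Take $c=e^{-D}/3$.
\end{proof}

\begin{proposition}\label{estimates}
There is a constant $C$, depending only on $d_0$, such that for all $u\in\R^N$ and all $i$,
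\begin{align}
2\pi-\F_i(u)&\le Ce^{-2u_i},\label{E1}\\
2\pi-\F_i(u)&\le Ce^{\mu(u)-u_i},\label{E2}\\
\Area(d(u))&\le Ce^{2\mu(u)}.\label{E3}
\end{align}
\end{proposition}

\begin{proof}
Take a Delaunay triangulation of $d(u)$. At a corner at $v_i$ we have $h_r\le H_ie^{-2u_i}$, because the arc is part of the horocycle at $v_i$. In every triangle we have $h\ge ce^{-2\mu(u)}$ by Lemma \ref{key}. Insert these two bounds into Lemma \ref{trig}, and sum over the corners at $v_i$ for \eqref{E1} and \eqref{E2}, and over all triangles for \eqref{E3}. The number of triangles is $2(N-\chi(S))$, independent of $u$.
\end{proof}

\subsection{Existence of PH metrics with prescribed $\alpha$-curvature}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
If $u$ solves \eqref{system}, then $a=u$ satisfies \eqref{condition} by \eqref{GB}.

Conversely, assume \eqref{condition}. Set $k_i=f_i(a_i)$, $b=\max_i|a_i|$ and
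\[
\varepsilon=\min\Bigl\{2\pi-k_1,\ \dots,\ 2\pi-k_N,\ \sum_ik_i-2\pi\chi(S)\Bigr\}>0.
\]
Choose $m>b$ so large that $Ce^{b-m}<\varepsilon$. Then also $Ce^{-2m}<\varepsilon$.

Put $G_i(u)=\F_i(u)-f_i(u_i)$. The continuous map
\[
u\longmapsto\Bigl(\max\bigl\{-m,\ \min\{m,\ u_i-G_i(u)\}\bigr\}\Bigr)_{i=1}^N
\]
sends the cube $[-m,m]^N$ to itself, so it has a fixed point $u$ by Brouwer's theorem. At this point,
\[
G_i(u)<0\ \Longrightarrow\ u_i=m,\qquad\qquad
G_i(u)>0\ \Longrightarrow\ u_i=-m.
\]

Suppose $G_i(u)<0$ for some $i$. Then $u_i=m>a_i$, so $\F_i(u)<f_i(m)\le k_i$. But \eqref{E1} gives $\F_i(u)>2\pi-\varepsilon\ge k_i$, a contradiction. Thus $G_i(u)\ge0$ for all $i$.

Suppose $G_j(u)>0$ for some $j$, so that $\mu(u)=-m$. For each $i$, one of the following holds:
\begin{itemize}
\item $u_i\le a_i$, and then $\F_i(u)\ge f_i(u_i)\ge k_i$;
\item $u_i>a_i\ge-b$, and then $\F_i(u)\ge2\pi-Ce^{b-m}>k_i$ by \eqref{E2}.
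\end{itemize}
Now \eqref{GB} gives $\Area(d(u))\ge\sum_ik_i-2\pi\chi(S)\ge\varepsilon$, whereas \eqref{E3} gives $\Area(d(u))\le Ce^{-2m}<\varepsilon$. This contradiction shows that $G(u)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} and Corollary \ref{sharp}}]
The equation $\F_\alpha(u)=\Fb$ is \eqref{system} with $f_i(s)=\Fb_ie^{\alpha s}$. These functions are nonincreasing because $\alpha\Fb_i\le0$, so it remains to check \eqref{condition}.

In case (1), we have $f_i\le0$ and $f_i(s)\to0$ as $s\to-\infty$. Since $\chi(S)<0$, condition \eqref{condition} holds when all $a_i$ are sufficiently negative. In case (3), any $a$ will do.

Now let $\alpha<0$, $\Fb\ge0$ and $n=\#\{i:\Fb_i>0\}$. Then $n$ of the functions $f_i$ have range $(0,\infty)$, and the others vanish. The supremum of $\sum_if_i(a_i)$ subject to $f_i(a_i)<2\pi$ is therefore $2\pi n$, so \eqref{condition} can be satisfied exactly when $n>\chi(S)$. This proves Corollary \ref{sharp}. It also proves case (2), where $n=N>\chi(S)$.
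\end{proof}

\subsection{Rigidity and combinatorial $\alpha$-flows with surgery}

This subsection, and only this one, uses the following known fact.

\begin{proposition}[\cite{BPS}, Section 6; \cite{GGLSW}, Sections 3 and 4]\label{jacobian}
The map $\F$ is $C^1$, and its Jacobian $L(u)$ is symmetric and positive definite for every $u\in\R^N$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{flowthm}}]
Let $\Lambda(u)=\operatorname{diag}(e^{\alpha u_1},\dots,e^{\alpha u_N})$ and $G(u)=\F(u)-\Lambda(u)\Fb$. By Theorem \ref{main}, $G$ has a zero $u^*$. The Jacobian $L-\operatorname{diag}(\alpha\Fb_ie^{\alpha u_i})$ of $G$ is symmetric and positive definite. Hence $G=\nabla E$ for a strictly convex $C^2$ function $E$ with $E(u^*)=0$. It follows that $u^*$ is the only zero of $G$ and that the sublevel sets of $E$ are compact and convex.

Both flows have the form $du/dt=-Q(u)G(u)$, with $Q=\Lambda^{-1}$ for the Yamabe flow and $Q=\Lambda^{-1}L\Lambda^{-1}$ for the Calabi flow. In either case $Q$ is continuous, symmetric and positive definite. Along a solution, $dE/dt=-G^TQG\le0$. The solution thus stays in the compact set $B=\{E\le E(u(0))\}$ and exists for all $t\ge0$.

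Choose $\beta,\gamma>0$ with $\operatorname{Hess}E\ge\beta I$ and $Q\ge\gamma I$ on $B$. Taylor's formula at the two ends of the segment from $u^*$ to $u\in B$ gives
\[
\frac{\beta}{2}|u-u^*|^2\le E(u)
\le G(u)\cdot(u-u^*)-\frac{\beta}{2}|u-u^*|^2
\le\frac{|G(u)|^2}{2\beta}.
\]
Therefore $dE/dt\le-2\beta\gamma E$, and $|u(t)-u^*|^2\le\frac{2}{\beta}E(u(0))\,e^{-2\beta\gamma t}$.
\end{proof}

\begin{remark}
The same proof applies whenever the condition in Corollary \ref{sharp} holds.
\end{remark}

\end{document}
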